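# A short proof of non-periodic homogenization for von Kármán plates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Velčić proved that a thin nonlinearly elastic plate with arbitrary microstructure converges, in the von Kármán regime and along a subsequence, to a von Kármán plate with a local quadratic energy density. We give a short proof of the full theorem, including the formula for the density. An explicit cut-off identity reduces the quadratic problem to Hilbert space algebra. A single Lipschitz truncation then transfers both the lower and the upper bound to the nonlinear energy. The proof uses no equi-integrability result, no Griso decomposition and no elliptic regularity.

## 1. Introduction

### 1.1 Setting

Let $\omega\subset\mathbb R^2$ be a bounded connected open set with Lipschitz boundary and $\int_\omega x'\,dx'=0$. Put $I=(-\frac12,\frac12)$ and $\Omega=\omega\times I$, with points $x=(x',x_3)$. The thickness is $h=h_n\to0$. We omit its index and discard finitely many $n$ when convenient. Write
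$$\nabla_h=(\partial_1,\partial_2,h^{-1}\partial_3),\qquad e_h\psi=\operatorname{sym}\nabla_h\psi,\qquad D_h=\operatorname{diag}(1,1,h),\qquad \bar f=\int_I f\,dx_3 .$$
The mean of $f$ over $\Omega$ is $f_\Omega$, and $\|\cdot\|$ is the $L^2$ norm. Planar vectors and $2\times2$ matrices are padded with zeros when used in three dimensions. Constants $C$ do not depend on $n$.

The stored energies $W_n:\Omega\times\mathbb R^{3\times3}\to[0,\infty]$ are Borel functions. We assume that there are constants $0<\alpha\le\beta$ and $\rho>0$, quadratic forms $Q_n(x,\cdot)$, and a nondecreasing $r:[0,\infty)\to[0,\infty]$ with $r(0+)=0$, such that for a.e. $x$ and all $n,F,G$:

- **(W1)** $W_n(x,RF)=W_n(x,F)$ for all $R\in SO(3)$.
- **(W2)** $W_n(x,F)\ge\alpha\operatorname{dist}^2(F,SO(3))$, and $W_n(x,F)\le\beta\operatorname{dist}^2(F,SO(3))$ whenever $\operatorname{dist}^2(F,SO(3))\le\rho$.
- **(W3)** $|W_n(x,\mathrm{Id}+G)-Q_n(x,G)|\le r(|G|)\,|G|^2$.

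Since $t^{-1}\operatorname{dist}(\mathrm{Id}+tG,SO(3))\to|\operatorname{sym}G|$ as $t\downarrow0$, it follows that
$$\alpha|\operatorname{sym}G|^2\le Q_n(x,G)=Q_n(x,\operatorname{sym}G)\le\beta|\operatorname{sym}G|^2. \tag{1}$$
The energy of a deformation $y\in H^1(\Omega;\mathbb R^3)$ is
$$\mathcal E_n(y)=h^{-4}\int_\Omega W_n(x,\nabla_hy)\,dx .$$

Given $R_n\in SO(3)$ and $c_n\in\mathbb R^3$, define the displacement $\psi_n$ of $y_n$ by
$$y_n=c_n+R_n\big((x',hx_3)+h^2\psi_n\big). \tag{2}$$
We write $y_n\to(R,u,v)$ if, for some choice of $R_n$ and $c_n$,
$$R_n\to R,\qquad \overline{D_h\psi_n}\to(u,v)\quad\text{in }L^2(\omega;\mathbb R^2\times\mathbb R).$$
Equivalently, $R_n\to R$ and $R_n^T(\bar y_n-c_n)=(x'+h^2u_n,\,hv_n)$ with $u_n\to u$ and $v_n\to v$ in $L^2$. In [V] the translation is fixed as $c_n=(y_n)_\Omega$, which forces $u$ and $v$ to have mean zero. The theorem below covers both conventions.

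Let $\mathcal A=H^1(\omega;\mathbb R^2)\times H^2(\omega)$ and $\mathcal H=L^2(\Omega;\mathbb R^{2\times2}_{\rm sym})$. For $M\in\mathcal H$ and open $U\subset\omega$, set
$$K^-(M,U)=\inf\Big\{\liminf_n\int_{U\times I}Q_n(x,M+e_h\psi_n)\,dx:\ \psi_n\in H^1(U\times I;\mathbb R^3),\ D_h\psi_n\to0\text{ in }L^2\Big\}.$$
Define $K^+$ in the same way with $\limsup$. Fix a family $\mathcal D$ of open subsets of $\omega$ such that every open subset of $\omega$ is the union of an increasing sequence in $\mathcal D$. The dense family used in [V] has this property. The standing assumption of [V] is:

**(A)** $K^-(M,U)=K^+(M,U)$ for all $M\in\mathcal H$ and $U\in\mathcal D$.

### 1.2 The theorem

**Theorem (Velčić).**

**(a)** *Every sequence $(h_n,W_n)$ as above has a subsequence satisfying (A).*

*Assume now that (A) holds.*

**(b)** *We have $K^-=K^+=:K$ for all $M\in\mathcal H$ and all open $U\subset\omega$. There is a measurable family of quadratic forms $Q(x',\cdot,\cdot)$ on $(\mathbb R^{2\times2}_{\rm sym})^2$ such that*
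$$K(M_1+x_3M_2,U)=\int_UQ(x',M_1,M_2)\,dx'\qquad\text{for }M_1,M_2\in L^2(\omega;\mathbb R^{2\times2}_{\rm sym}). \tag{3}$$
*For a.e. $x'$ and all $G_1,G_2\in\mathbb R^{2\times2}_{\rm sym}$,*
$$Q(x',G_1,G_2)=\lim_{s\to0}\frac{K(G_1+x_3G_2,B(x',s))}{|B(x',s)|}, \tag{4}$$
$$\alpha\big(|G_1|^2+\tfrac1{12}|G_2|^2\big)\le Q(x',G_1,G_2)\le\beta\big(|G_1|^2+\tfrac1{12}|G_2|^2\big). \tag{5}$$

**(c) Compactness.** *If $\limsup_n\mathcal E_n(y_n)<\infty$, then a subsequence of $(y_n)$ converges, with $c_n=(y_n)_\Omega$, to some $(R,u,v)\in SO(3)\times\mathcal A$.*

**(d) Lower bound.** *If $y_n\to(R,u,v)$ and $\liminf_n\mathcal E_n(y_n)<\infty$, then $(u,v)\in\mathcal A$ and*
$$\liminf_n\mathcal E_n(y_n)\ge\mathcal E_0(u,v):=\int_\omega Q\big(x',\operatorname{sym}\nabla u+\tfrac12\nabla v\otimes\nabla v,\,-\nabla^2v\big)\,dx'.$$

**(e) Upper bound.** *For every $(R,u,v)\in SO(3)\times\mathcal A$ there are $y_n\to(R,u,v)$ with $\mathcal E_n(y_n)\to\mathcal E_0(u,v)$. If $u$ and $v$ have mean zero, one can take $c_n=(y_n)_\Omega$.*

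This contains Lemma 2.6, Proposition 2.9 and Theorems 2.11 and 2.12 of [V]. Part (e) is stated there along a further subsequence. Here it holds along the whole sequence.

### 1.3 Previous work and what is new

The homogeneous von Kármán theory was derived by Friesecke, James and Müller [FJM2], and the periodic case by Neukamm and Velčić [NV]. Damlamian and Vogelius [DV] treated non-periodic linear plates by compensated compactness.

The only proof of the theorem above that I know is that of [V]. It uses:

- the decomposition of deformations from [NV];
- Griso's decomposition [G], refined by elliptic regularity on $C^{1,1}$ domains;
- two equi-integrability theorems, one for Hessians (adapted from [FMP]) and one for scaled gradients [BF, BZ];
- Lipschitz truncations of first and second order;
- the De Giorgi–Letta criterion for set functions.

Bukal and Velčić [BV] simplified the quadratic part. Their argument still uses Griso's decomposition and both equi-integrability theorems.

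The contribution of this paper is a proof that keeps only the first-order truncation from this list. It rests on two observations.

1. **A displacement can be localized without being decomposed.** One explicit correction term cancels the singular part of the cut-off error (Lemma 1). The limit quadratic form is then given by an operator that commutes with multiplication by functions of $x'$. This yields the integral representation.

2. **Linearization does not need equi-integrability.** The gradient $\nabla_h\psi_n$ is the sum of a rotation field of size $h^{-1}$ and a term bounded in $L^2$. We truncate the whole displacement at a level between $h^{-5/4}$ and $h^{-4/3}$. This is high enough to spare the rotation, and low enough for a uniform Taylor expansion. At a suitable level the truncation makes the nonlinear and quadratic energies agree, and increases neither, up to $o(1)$ (Proposition 5). Both (d) and (e) follow.

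Several standard ideas are borrowed. Section 2 uses Moreau–Yosida penalization (see [DM]) and the oscillating test functions of Murat and Tartar [MT]. The folding argument in Lemma 4 comes from [BF, BZ] and also appears in [V]. Choosing a truncation level by averaging over many scales is as in [DMS].

### 1.4 Quoted results

Besides the Poincaré, Sobolev and Rellich theorems, we use three classical facts. None involves the material, and all three also underlie [V]. Their constants depend only on $\omega$.

**Fact 1 (Korn's inequality).** For $w\in H^1(\Omega;\mathbb R^3)$, let $\ell(x)=w_\Omega+\big(\operatorname{skw}(\nabla w)_\Omega\big)x$. Then $\|w-\ell\|_{H^1}\le C\|\operatorname{sym}\nabla w\|$.

**Fact 2 (geometric rigidity in a plate; [FJM2, Theorem 6]).** For small $h$ and $y\in H^1(\Omega;\mathbb R^3)$, there is $S\in H^1(\omega;\mathbb R^{3\times3})$ with
$$\|\nabla_hy-S\|+h\|\nabla S\|\le C\|\operatorname{dist}(\nabla_hy,SO(3))\| .$$

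**Fact 3 (Lipschitz truncation on a fixed domain; [FJM1, Proposition A.1] with $p=1$).** For $f\in W^{1,1}(\Omega;\mathbb R^3)$ and $\lambda>0$, there is $f^\lambda\in W^{1,\infty}(\Omega;\mathbb R^3)$ with
$$|\nabla f^\lambda|\le C\lambda,\qquad|\{f^\lambda\ne f\}|\le\frac C\lambda\int_{\{|\nabla f|>\lambda\}}|\nabla f|\,dx .$$

## 2. The quadratic problem: proof of (a) and (b)

Call a sequence $(\psi_n)\subset H^1(U\times I;\mathbb R^3)$ **null on $U$** if $D_h\psi_n\to0$ in $L^2$ and $e_h\psi_n$ is bounded in $L^2$. The infima defining $K^\pm$ may be restricted to null sequences: replace $\psi_n$ by $0$ whenever this lowers the energy, and use (1).

**Lemma 1 (cut-off).** *If $(\psi_n)$ is null on $U$ and $\eta\in C_c^\infty(U)$, there is a sequence $(\phi_n)$, null on $\omega$, with $e_h\phi_n-\eta\,e_h\psi_n\to0$ in $L^2(\Omega)$.*

*Proof.* Let $Jf$ be the primitive of $f$ in $x_3$ that has mean zero over $I$. The operator $J$ is bounded on $L^2$, commutes with $\partial_1$ and $\partial_2$, and satisfies $J\partial_3f=f-\bar f$. Omitting the index $n$, put
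$$z=J(h\psi_3),\qquad\phi=\eta\psi-z\nabla\eta,$$
and extend $\phi$ by zero to $\Omega$. Then $z\to0$ and $D_h\phi\to0$ in $L^2$, and
$$e_h\phi-\eta\,e_h\psi=\operatorname{sym}\big((\psi-\nabla_hz)\otimes\nabla\eta\big)-z\nabla^2\eta .$$
The third component of $\psi-\nabla_hz$ vanishes identically. For $i=1,2$ we have $h\partial_i\psi_3=2h(e_h\psi)_{i3}-\partial_3\psi_i$, so
$$\psi_i-\partial_iz=2\psi_i-\bar\psi_i-2hJ(e_h\psi)_{i3}\to0\quad\text{in }L^2.\qquad\square$$

**Step 1: the limit operator.** For $j\in\mathbb N$ put
$$k_{n,j}(M,U)=\inf_{\psi\in H^1(U\times I;\mathbb R^3)}\int_{U\times I}\big(Q_n(x,M+e_h\psi)+j|D_h\psi|^2\big)\,dx\ \le\ \beta\|M\|^2 .$$
For fixed $M$ and $U$,
$$\sup_j\liminf_nk_{n,j}\le K^-\le K^+\le\sup_j\limsup_nk_{n,j}. \tag{6}$$
The first two inequalities are immediate. For the third, let $j_n\to\infty$ so slowly that $\limsup_nk_{n,j_n}$ is at most the right side of (6), and take $1/n$-minimizers for $k_{n,j_n}$. These form a null sequence whose energies have upper limit at most the right side of (6).

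The number $k_{n,j}(M,\omega)$ is the squared distance, in a Hilbert norm, from $(M,0)$ to the linear space of pairs $(e_h\psi,D_h\psi)$. It is therefore a quadratic form in $M$. Write it as $(T_{n,j}M,M)$, where $(\cdot,\cdot)$ is the inner product of $\mathcal H$ and $T_{n,j}$ is self-adjoint with $0\le T_{n,j}\le\beta$.

Since $\mathcal H$ is separable, there is a subsequence along which $T_{n,j}$ converges in the weak operator topology for every $j$. Call such a subsequence *good*. In Steps 1–4 we work along a good subsequence. The limit operators increase with $j$, so they converge weakly to a self-adjoint operator $T$ with $0\le T\le\beta$. By (6),
$$K^-(M,\omega)=K^+(M,\omega)=(TM,M).$$
Let $\langle\cdot,\cdot\rangle_n$ be the symmetric bilinear form associated with $F\mapsto\int_\Omega Q_n(x,F)\,dx$. The construction above gives, for each $M$, a sequence $(\psi_n^M)$ that is null on $\omega$ and satisfies
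$$\langle E_n^M,E_n^M\rangle_n\to(TM,M),\qquad\text{where }E_n^M=M+e_h\psi_n^M .$$

**Step 2: first variation.** Let $N\in\mathcal H$, let $(\phi_n)$ be null on $\omega$, and put $F_n=N+e_h\phi_n$. For $t\in\mathbb R$, the definition of $K^-(M+tN,\omega)$ gives
$$(T(M+tN),M+tN)\le\liminf_n\langle E_n^M+tF_n,E_n^M+tF_n\rangle_n .$$
Expanding, we get $2t(TM,N)\le\liminf_n2t\langle E_n^M,F_n\rangle_n+Ct^2$. Divide by $|t|$ and let $t\to0$ from each side. This shows that $\langle E_n^M,F_n\rangle_n\to(TM,N)$.

Apply this with $\eta N$ in place of $N$ and with the $\phi_n$ of Lemma 1. Whenever $(\psi_n)$ is null on $U$ and $\eta\in C_c^\infty(U)$, we obtain
$$\big\langle E_n^M,\ \eta\,(N+e_h\psi_n)\big\rangle_n\to(TM,\eta N). \tag{7}$$

**Step 3: locality.** The expression $\langle E_n^M,\eta E_n^N\rangle_n$ is symmetric in $M$ and $N$. So (7) gives $(TM,\eta N)=(TN,\eta M)$, that is,
$$T(\eta M)=\eta\,TM. \tag{8}$$
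This holds for $\eta\in C_c^\infty(\omega)$ and hence, by bounded a.e. approximation, for all $\eta\in L^\infty(\omega)$. We claim that, for every open $U\subset\omega$,
$$K^-(M,U)=K^+(M,U)=(TM,1_UM). \tag{9}$$
Restricting competitors from $\Omega$ to $U\times I$ and using (8), we get
$$K^+(M,U)\le K^+(1_UM,\omega)=(TM,1_UM).$$
Conversely, let $(\psi_n)$ be null on $U$, put $F_n=M+e_h\psi_n$, and take $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$. Since $\eta\,Q_n(x,F_n-E_n^M)\ge0$, (7) gives
$$\int_{U\times I}Q_n(x,F_n)\,dx\ \ge\ 2\langle E_n^M,\eta F_n\rangle_n-\langle E_n^M,\eta E_n^M\rangle_n\ \longrightarrow\ (TM,\eta M).$$
Letting $\eta\uparrow1_U$ proves (9), and with it (a).

**Step 4: the density.** For a null sequence, the upper left $2\times2$ block of $e_h\psi_n$ tends weakly to zero in $L^2$. By (1), weak lower semicontinuity, and comparison with $\psi_n=0$,
$$\alpha\|M\|^2_{L^2(U\times I)}\le K(M,U)\le\beta\|M\|^2_{L^2(U\times I)}. \tag{10}$$
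Identify a pair of matrices $(G_1,G_2)$ with the field $G_1+x_3G_2\in\mathcal H$, and fix a basis $G^1,\dots,G^6$ of the space of such fields. Define
$$q_{ab}=\int_I(TG^a):G^b\,dx_3\in L^1(\omega),\qquad Q\Big(x',\sum_am_aG^a\Big)=\sum_{a,b}q_{ab}(x')\,m_am_b .$$
By (8) and (9), formula (3) holds for $M=\sum_am_a(x')G^a$ with bounded coefficients $m_a$. Hence (4) holds at every common Lebesgue point of the $q_{ab}$, and (10) gives (5). Both sides of (3) are now continuous in $L^2$, so (3) holds in general.

**Step 5: the whole sequence.** Assume (A), and fix $M$ and an open set $U$. Passing to a subsequence can only increase $K^-$ and decrease $K^+$. Thus all good subsequences give the same values on $\mathcal D$. By (9) and dominated convergence, they also give the same value $\kappa$ on $U$.

Every subsequence contains a good one. Apply this to a subsequence realizing the lower limit of the energies of a given competitor: it follows that $K^-(M,U)\ge\kappa$. Apply it to a subsequence realizing $\limsup_nk_{n,j}(M,U)$: the first inequality in (6), along the good subsequence, shows that this upper limit is at most $\kappa$. By the last inequality in (6), $K^\pm(M,U)=\kappa$ along the whole sequence. Moreover, the energies of the null sequence constructed in Step 1 converge to $\kappa$. This proves (b). $\square$

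## 3. Compactness: proof of (c)

Call $(\psi_n)\subset H^1(\Omega;\mathbb R^3)$ a **plate sequence with limit $(u,v)$** if $e_h\psi_n$ is bounded in $L^2$ and $\overline{D_h\psi_n}\to(u,v)$ in $L^2(\omega)$. With $\mathbf e_3=(0,0,1)$, put
$$A_v=\mathbf e_3\otimes\nabla v-\nabla v\otimes\mathbf e_3 .$$
We shall use the identity
$$\nabla(D_h\psi)=D_h(\nabla_h\psi)D_h . \tag{11}$$

**Lemma 2.** *Let $(\psi_n)$ be a plate sequence with limit $(u,v)$. Then $(u,v)\in\mathcal A$ and $D_h\psi_n\to(u-x_3\nabla v,\,v)$ in $L^2(\Omega)$. Moreover,*
$$h\nabla_h\psi_n=A_n+hG_n,$$
*where $G_n$ is bounded in $L^2$ and $A_n\to A_v$ in $L^p$ for every $p<\infty$.*

*Proof.* Put $w_n=D_h\psi_n$. By (11), $\operatorname{sym}\nabla w_n$ is bounded in $L^2$ and its third column tends to zero. By Fact 1, $w_n-\ell_n$ is bounded in $H^1$ for some infinitesimal rigid motions $\ell_n$. Hence $\bar\ell_n$ is bounded in $L^2(\omega)$. Since $\ell\mapsto\|\bar\ell\|$ is a norm on the six-dimensional space of such motions, $w_n$ is bounded in $H^1$.

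Any weak limit point $w$ satisfies $\partial_3w_3=0$, $\partial_3w_i=-\partial_iw_3$ for $i=1,2$, and $\bar w=(u,v)$. So $w=(u-x_3\nabla v,v)$, and $w\in H^1$ gives $(u,v)\in\mathcal A$. The whole sequence therefore converges to $w$, weakly in $H^1$ and strongly in $L^2$.

For $i,j\le2$, the entries of $h\nabla_h\psi_n$ in positions $(i,j)$, $(i,3)$, $(3,j)$ and $(3,3)$ are
$$h\,\partial_jw_{n,i},\qquad\partial_3w_{n,i},\qquad\partial_jw_{n,3},\qquad h\,(e_h\psi_n)_{33}.$$
Thus $h\nabla_h\psi_n\rightharpoonup A_v$ in $L^2$.

By dominated convergence, for each $n$ there is $t>0$ with
$$\|\operatorname{dist}(\mathrm{Id}+t\nabla_h\psi_n,SO(3))\|\le t\,(\|e_h\psi_n\|+1).$$
Apply Fact 2 to $y=(x',hx_3)+t\psi_n$, and put $A_n=h(S-\mathrm{Id})/t$ and $G_n=(\nabla_hy-S)/t$. Then $h\nabla_h\psi_n=A_n+hG_n$ and $\|G_n\|+\|\nabla A_n\|\le C$. Hence $A_n\rightharpoonup A_v$ in $H^1(\omega)$, which embeds compactly in every $L^p(\omega)$ with $p<\infty$. $\square$

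**Lemma 3.** *Suppose that $\sup_n\mathcal E_n(y_n)<\infty$, and define $\psi_n$ by (2).*

1. *With $c_n=(y_n)_\Omega$ and suitable $R_n$, the sequence $D_h\psi_n$ is bounded in $H^1$.*
2. *For any choice of $R_n,c_n$ such that $\overline{D_h\psi_n}$ is bounded in $L^2$, the sequence $e_h\psi_n$ is bounded in $L^2$.*

*Proof.* By (W2) and Fact 2, there are $S_n$ with $\|\nabla_hy_n-S_n\|\le Ch^2$ and $\|\nabla S_n\|\le Ch$. In particular, $\|\operatorname{dist}(S_n,SO(3))\|\le Ch^2$. Let $P_n$ be a rotation nearest to $(\nabla_hy_n)_\Omega$. Poincaré's inequality gives $\|S_n-(\nabla_hy_n)_\Omega\|_{H^1}\le Ch$. Hence $|(\nabla_hy_n)_\Omega-P_n|\le Ch$ and $\|S_n-P_n\|_{L^4}\le Ch$.

Every matrix $F$ satisfies
$$|\operatorname{sym}F-\mathrm{Id}|\le\operatorname{dist}(F,SO(3))+2|F-\mathrm{Id}|^2 .$$
Indeed, if $P$ is a rotation nearest to $F$, then $\operatorname{sym}P-\mathrm{Id}=-\frac12(P-\mathrm{Id})^T(P-\mathrm{Id})$ and $|P-\mathrm{Id}|\le2|F-\mathrm{Id}|$. Apply the inequality to $F=R_n^TS_n$. Since $h^2e_h\psi_n=\operatorname{sym}(R_n^T\nabla_hy_n)-\mathrm{Id}$, we obtain
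$$|R_n-P_n|=O(h)\quad\Longrightarrow\quad\|e_h\psi_n\|=O(1). \tag{12}$$

For assertion 1, take $R_n=P_n$. Then $\psi_n$ has mean zero. The matrix $P_n^T(\nabla_hy_n)_\Omega$ is symmetric, by the first-order condition for a nearest rotation. So $(\nabla_h\psi_n)_\Omega$ is symmetric too. By (11) and (12), Fact 1 applies to $D_h\psi_n$ with $\ell=0$ and gives the bound.

For assertion 2, the hypothesis gives $\bar y_n=c_n+R_n(x',0)+O(h)$ in $L^2(\omega)$. The same holds for the choice just made. So the affine map $c_n-(y_n)_\Omega+(R_n-P_n)(x',0)$ is $O(h)$ in $L^2(\omega)$. The first two columns of $R_n-P_n$ are therefore $O(h)$. So is the third, by taking cross products. Now apply (12). $\square$

**Proof of (c).** Choose $R_n$ and $c_n$ as in Lemma 3(1). By Rellich's theorem, $R_n$ and $\overline{D_h\psi_n}$ converge along a subsequence. By Lemma 3(2) this subsequence is a plate sequence, so its limit lies in $\mathcal A$ by Lemma 2. $\square$

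## 4. One truncation for both bounds

**Lemma 4.** *Fact 3 remains true with $\nabla_h$ in place of $\nabla$, with a constant independent of $h\in(0,1]$.*

*Proof.* Let $m=\lfloor1/h\rfloor$, so that $|\nabla_{1/m}\psi|\le|\nabla_h\psi|\le2|\nabla_{1/m}\psi|$ for every $\psi$. Divide $I$ into $m$ equal intervals, and let $\tau$ be a continuous zigzag function mapping each of them affinely onto $I$.

Given $\psi$, put $f(x)=\psi(x',\tau(x_3))$. Then $f\in W^{1,1}(\Omega;\mathbb R^3)$, and $|\nabla f|$ has the same distribution as $|\nabla_{1/m}\psi|$. Apply Fact 3 to $f$. One of the $m$ layers contains at most a fraction $1/m$ of the set $\{f^\lambda\ne f\}$. Restrict $f^\lambda$ to this layer and stretch the layer onto $\Omega$ by $\tau$. The resulting map $\psi^\lambda$ satisfies $|\nabla_{1/m}\psi^\lambda|\le C\lambda$ and
$$|\{\psi^\lambda\ne\psi\}|\le|\{f^\lambda\ne f\}|\le\frac C\lambda\int_{\{|\nabla_h\psi|>\lambda\}}|\nabla_h\psi|\,dx.\qquad\square$$

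For fixed $v\in H^2(\omega)$, define the nonlinear and the quadratic energy of a displacement by
$$\mathcal N_n(\psi)=h^{-4}\int_\Omega W_n(x,\mathrm{Id}+h^2\nabla_h\psi)\,dx,\qquad\mathcal L_n(\psi)=\int_\Omega Q_n\big(x,e_h\psi+\tfrac12A_v^TA_v\big)\,dx .$$
By (W1), $\mathcal E_n(y_n)=\mathcal N_n(\psi_n)$ whenever (2) holds.

**Proposition 5.** *For every plate sequence $(\psi_n)$ with limit $(u,v)$, there is a plate sequence $(\hat\psi_n)$ with the same limit such that*
$$\mathcal N_n(\hat\psi_n)=\mathcal L_n(\hat\psi_n)+o(1),\qquad\mathcal N_n(\hat\psi_n)\le\mathcal N_n(\psi_n)+o(1),\qquad\mathcal L_n(\hat\psi_n)\le\mathcal L_n(\psi_n)+o(1).$$

*Proof.* **Step 1: choice of the level.** For $s\ge0$ we have $h^{-1}s\le h^{-5/4}+s^5$. So Lemma 2, with $p=10$, gives
$$|\nabla_h\psi_n|\le h^{-5/4}+g_n,\qquad\text{where }g_n=|A_n|^5+|G_n|\text{ is bounded in }L^2. \tag{13}$$
Put $a=2h^{-5/4}$ and $b=h^{-4/3}$. Wherever $|\nabla_h\psi_n|>a$, we have $|\nabla_h\psi_n|\le2g_n$. By Fubini's theorem,
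$$\int_a^b\int_{\{|\nabla_h\psi_n|>\lambda\}}|\nabla_h\psi_n|\,dx\,d\lambda\le\int_{\{|\nabla_h\psi_n|>a\}}|\nabla_h\psi_n|^2\,dx\le4\|g_n\|^2\le C .$$
Since $\int_a^bd\lambda/\lambda=\log(b/a)\to\infty$, there are $\lambda_n\in[a,b]$ with
$$\lambda_n\int_{\{|\nabla_h\psi_n|>\lambda_n\}}|\nabla_h\psi_n|\,dx\to0 .$$
Let $\hat\psi_n$ be the truncation of $\psi_n$ at level $\lambda_n$ given by Lemma 4, and let $\Sigma_n=\{\hat\psi_n\ne\psi_n\}$. Then $\lambda_n^2|\Sigma_n|\to0$, so
$$|\nabla_h\hat\psi_n|\le Ch^{-4/3},\qquad|\Sigma_n|\to0,\qquad\int_{\Sigma_n}|\nabla_h\hat\psi_n|^2\,dx\to0. \tag{14}$$
Also $\nabla_h\hat\psi_n=\nabla_h\psi_n$ a.e. outside $\Sigma_n$.

**Step 2: the limit is unchanged.** By (14), $e_h\hat\psi_n$ is bounded in $L^2$. By (13),
$$|\nabla(\hat\psi_n-\psi_n)|\le(C\lambda_n+g_n)1_{\Sigma_n},$$
and the right side is bounded in $L^2$. The difference $\hat\psi_n-\psi_n$ vanishes outside $\Sigma_n$. It is therefore bounded in $H^1$, by Poincaré's inequality, and tends to zero in measure. By Rellich's theorem it tends to zero in $L^2$. So $(\hat\psi_n)$ is a plate sequence with limit $(u,v)$.

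**Step 3: the quadratic term.** Put $X_n=h\nabla_h\hat\psi_n$, and write $X_n=\hat A_n+h\hat G_n$ by Lemma 2. Then $X_n\to A_v$ in $L^2$. By (14),
$$|X_n|\le|\hat A_n|+\min\{h|\hat G_n|,\,Ch^{-1/3}\}.$$
The eighth power of the minimum is at most $(h|\hat G_n|)^2(Ch^{-1/3})^6=C^6|\hat G_n|^2$. So $X_n$ is bounded in $L^8$, and by interpolation $X_n\to A_v$ in $L^4$. Therefore
$$X_n^TX_n\to A_v^TA_v\quad\text{in }L^2. \tag{15}$$

**Step 4: Taylor expansion.** By (14), $F_n=\mathrm{Id}+h^2\nabla_h\hat\psi_n$ tends to $\mathrm{Id}$ uniformly. We have
$$F_n^TF_n=\mathrm{Id}+2h^2Z_n,\qquad Z_n=e_h\hat\psi_n+\tfrac12X_n^TX_n .$$
Here $Z_n$ is bounded in $L^2$, and $h^2Z_n\to0$ uniformly. For large $n$ we have $\det F_n>0$. Polar decomposition and (W1) then allow us to replace $F_n$ in $W_n$ by
$$(F_n^TF_n)^{1/2}=\mathrm{Id}+h^2Z_n+O(|h^2Z_n|^2).$$
By (W3) and (1), there are numbers $\varepsilon_n\to0$ with
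$$|h^{-4}W_n(x,F_n)-Q_n(x,Z_n)|\le\varepsilon_n|Z_n|^2\quad\text{a.e. in }\Omega.$$
Together with (15), this shows that the integrands of $\mathcal N_n(\hat\psi_n)$ and $\mathcal L_n(\hat\psi_n)$ differ by $o(1)$ in $L^1(\Omega)$. This gives the first assertion.

By (14) and $A_v\in L^4$, the second integrand has integral $o(1)$ over $\Sigma_n$. Hence so does the first. Outside $\Sigma_n$ they coincide with the integrands of $\mathcal N_n(\psi_n)$ and $\mathcal L_n(\psi_n)$ respectively, and these are nonnegative on all of $\Omega$. The two inequalities follow. $\square$

## 5. Proof of (d) and (e)

Fix $(u,v)\in\mathcal A$ and put
$$M=\operatorname{sym}\nabla u+\tfrac12\nabla v\otimes\nabla v-x_3\nabla^2v .$$
By (3), $K(M,\omega)=\mathcal E_0(u,v)$. Choose $\theta_n\in C_c^\infty(\omega)$ converging to $\frac12|\nabla v|^2$ in $L^2$, so slowly that $h\|\nabla\theta_n\|\to0$. Consider the usual von Kármán displacement
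$$\zeta_n=\big(u-x_3\nabla v,\ h^{-1}v-hx_3\theta_n\big).$$
Direct computation gives
$$e_h\zeta_n=\operatorname{sym}\nabla u-x_3\nabla^2v-\theta_n\,\mathbf e_3\otimes\mathbf e_3-hx_3\operatorname{sym}(\mathbf e_3\otimes\nabla\theta_n),$$
$$A_v^TA_v=\nabla v\otimes\nabla v+|\nabla v|^2\,\mathbf e_3\otimes\mathbf e_3 .$$
Hence $e_h\zeta_n+\frac12A_v^TA_v\to M$ and $D_h\zeta_n\to(u-x_3\nabla v,v)$ in $L^2$.

By Lemma 2, the plate sequences with limit $(u,v)$ are exactly the sequences $\psi_n=\zeta_n+\phi_n$ with $(\phi_n)$ null on $\omega$. For these,
$$\mathcal L_n(\psi_n)=\int_\Omega Q_n(x,M+e_h\phi_n)\,dx+o(1).$$
The definition of $K$ now gives
$$\liminf_n\mathcal L_n(\psi_n)\ge\mathcal E_0(u,v)\quad\text{for every plate sequence with limit }(u,v). \tag{16}$$
By Step 5 of Section 2, one such sequence $(\psi_n^*)$ satisfies $\mathcal L_n(\psi_n^*)\to\mathcal E_0(u,v)$.

**Lower bound.** Let $y_n\to(R,u,v)$. Pass to a subsequence along which $\mathcal E_n(y_n)$ is bounded and converges to its lower limit. By (b), this does not change $K$. Define $\psi_n$ by (2), using the $R_n$ and $c_n$ from the definition of convergence. By Lemma 3(2), $(\psi_n)$ is a plate sequence with limit $(u,v)$, and $(u,v)\in\mathcal A$ by Lemma 2. Proposition 5 and (16) give
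$$\lim_n\mathcal E_n(y_n)=\lim_n\mathcal N_n(\psi_n)\ge\liminf_n\mathcal N_n(\hat\psi_n)=\liminf_n\mathcal L_n(\hat\psi_n)\ge\mathcal E_0(u,v).$$

**Upper bound.** Apply Proposition 5 to $(\psi_n^*)$, and call the result $(\hat\psi_n)$. Put
$$y_n=R\big((x',hx_3)+h^2\hat\psi_n\big).$$
Then $y_n\to(R,u,v)$, and
$$\mathcal E_n(y_n)=\mathcal L_n(\hat\psi_n)+o(1)\le\mathcal L_n(\psi_n^*)+o(1)=\mathcal E_0(u,v)+o(1).$$
With (16), this gives $\mathcal E_n(y_n)\to\mathcal E_0(u,v)$.

If $u$ and $v$ have mean zero, then $D_h(\hat\psi_n)_\Omega\to0$. Subtracting the mean from $\hat\psi_n$ then changes neither the limit nor the energy, and gives $c_n=0=(y_n)_\Omega$. This completes the proof of the theorem. $\square$
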